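\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ASym}{\operatorname{ASym}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The frozen boundary in the twenty-vertex model]{Tracy--Widom fluctuations of the frozen boundary in the twenty-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The twenty-vertex model is the ice model on the triangular lattice. We consider a uniformly random configuration with domain wall boundary conditions on Di Francesco's quadrangle of order $n$. The main result is that the lowest point of the unfrozen region lies at depth $(\sqrt6-2)n$, with fluctuations of order $n^{1/3}$ that converge to the GOE Tracy--Widom law. As far as we know, this is the first limit law for the frozen boundary of this model. The proof carries Fischer's method for refined enumerations of alternating sign matrices over to the triangular lattice. This gives a formula for the number of configurations above a floor with an arbitrary west boundary, from which we obtain a Fredholm determinant.
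\end{abstract}

\maketitle

\section{Introduction}

This paper deals with {\it twenty-vertex configurations} \cite{baxter,kelland}, the relatives of alternating sign matrices on the triangular lattice. We realize this lattice as $\mathbb{Z}^2$ with three directed edges starting at each vertex $(i,j)$: a horizontal edge to $(i+1,j)$, a diagonal edge to $(i+1,j-1)$ and a vertical edge to $(i,j-1)$. A configuration on a finite set of vertices declares some of the incident edges to be {\it occupied}, in such a way that equally many occupied edges end and start at each vertex of the set. There are twenty possibilities at a vertex. Edges with exactly one endpoint in the set are {\it boundary edges}, and their states are prescribed.

We are interested in the quadrangle
$$
\Omega_n=\{(i,j)\in\mathbb{Z}^2 : 1\le i\le n,\ 2-i\le j\le n\}
$$
with the domain wall boundary conditions of type 3 of Di Francesco and Guitter \cite{dg}. The occupied boundary edges are the horizontal edges ending at $(1,i)$ and the vertical edges starting at $(i,2-i)$, for $1\le i\le n$. A configuration then consists of $n$ paths that may touch, but neither cross nor share an edge. For instance, if $n=2$ then the first path merely passes through $(1,1)$, and the second takes one of the routes
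\begin{equation}
\label{example}
\begin{aligned}
&(1,2),(2,2),(2,1),(2,0); &\qquad& (1,2),(2,1),(2,0);\\
&(1,2),(1,1),(2,1),(2,0); && (1,2),(1,1),(2,0).
\end{aligned}
\end{equation}
Di Francesco \cite{df} showed that the configurations on $\Omega_n$ are equinumerous with the domino tilings of the Aztec triangle, and conjectured that there are
$$
2^{n(n-1)/2}\prod_{j=0}^{n-1}\frac{(4j+2)!}{(n+2j+1)!}=1,4,60,3328,\ldots
$$
of them. This was proved by Koutschan, see \cite{kks} and also \cite{chk}.

\medskip

\subsection{Some known results on frozen boundaries}
Large random configurations of ice models with domain wall boundary conditions freeze near the corners. The boundary of a frozen region is generally expected to fluctuate on the scale $n^{1/3}$ according to the Tracy--Widom laws. For domino tilings of the Aztec diamond this is a theorem of Johansson \cite{johansson}. The problem is much harder for models that are not free-fermionic.

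For alternating sign matrices, Ayyer, Chhita and Johansson \cite{acj} proved that the maximum of the top path has GOE Tracy--Widom fluctuations. Recently, Li \cite{li} proved the determinant formula for frozen square corners that had been conjectured by Colomo and Pronko. Liao \cite{liao} established convergence to the Airy line ensemble, and Bufetov and Obukhov \cite{bo} determined the limit shape.

Much less is available on the triangular lattice. Arctic curves were derived in \cite{ddg,dfarctic} by the heuristic tangent method, which gives no information on fluctuations. The results on alternating sign matrices do not apply, because the six-vertex model that underlies the uniform twenty-vertex model has anisotropy $1/\sqrt2$ rather than $1/2$ \cite{dg}. We know of no earlier result on the size or the law of the fluctuations.

\medskip

\subsection{Refined enumerations with respect to the west boundary}
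Our method comes from Fischer's work \cite{fischertriangle,fischerlinear} on the number $\alpha(n;k_1,\ldots,k_n)$ of monotone triangles with a given bottom row. She extends this number to all of $\mathbb{Z}^n$. The extension satisfies a local relation in any two neighbouring variables, and this relation makes the row-by-row recursion telescope. Enumerations that are refined with respect to other sides of the matrix then appear as coefficients of the extension in suitable bases. Its values at arguments without combinatorial meaning are essential in this.

We apply the idea to the following numbers. Call $k=(k_1,\ldots,k_n)$ {\it admissible} if $1\le k_1\le\ldots\le k_n$ and no three entries are equal. Let $Z(n;k)$ be the number of configurations on the rectangle $\{1,\ldots,n\}\times\{1,\ldots,k_n\}$ whose occupied boundary edges are
\begin{itemize}
\item the $n$ vertical edges that start in the bottom row,
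\item the horizontal edge ending at $(1,y)$, for each $y$ that occurs in $k$,
\item the diagonal edge ending at $(1,y)$, for each $y$ that occurs twice in $k$.
\end{itemize}
This number does not change if empty rows are added at the top, or if a path that enters a vertex $(1,y)$ alone does so diagonally.

The bottom row acts as a floor, since no path may leave it diagonally. As a result, $Z(n;k)$ is not a polynomial. For example, $Z(2;k_1,k_2)=2(k_2-k_1+1)$ if $k_1\ge2$, while $Z(2;1,k_2)=2k_2-1$. Theorem~\ref{operator} below nevertheless gives an explicit extension to $\mathbb{Z}^n$. It satisfies a local relation, and it accounts for the floor by vanishing at $k_1=0$.

\medskip

\subsection{The depth of a random configuration -- the main theorem}
Near the bottom corner of $\Omega_n$ the paths run straight down. The {\it depth} of a configuration on $\Omega_n$ is the least $h\ge0$ such that every occupied horizontal or diagonal edge ends at a vertex $(i,j)$ with $j\ge1-h$. All rows below row $1-h$ are then frozen. The depths in \eqref{example} are $0,0,0,1$.

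By a theorem of Ferrari and Spohn \cite{fs}, the GOE Tracy--Widom distribution function is
\begin{equation}
\label{goe}
F_{\mathrm{GOE}}(s)=\sum_{r=0}^\infty\frac{(-1)^r}{r!}\int_{(0,\infty)^r}\det_{1\le p,q\le r}\big(\Ai(x_p+x_q+s)\big)\,dx_1\cdots dx_r.
\end{equation}

\begin{theo}
\label{main}
Let $D_n$ be the depth of a uniformly random twenty-vertex configuration on $\Omega_n$. Then, for every real $s$,
$$
\lim_{n\to\infty}\mathbb{P}\left(D_n\le(\sqrt6-2)\,n+\frac{s}{\sqrt6}\Big(\frac{5n}{4}\Big)^{1/3}\right)=F_{\mathrm{GOE}}(s).
$$
\end{theo}

The configurations of depth at most $h$ are the configurations on a pentagon. Di Francesco and Guitter \cite[Conjecture~6.2]{dg} predicted that they are counted by domino tilings, and hence by non-intersecting Schr\"oder paths in a strip. The cases $h\ge n-3$ are treated in \cite{df}. Their prediction suggested the shape of the determinant in Proposition~\ref{det}, which is an intermediate step for us. We do not assume the prediction, and no tilings occur in our proofs.

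In Section~\ref{prel} we prove the formula for $Z(n;k)$, and in Section~\ref{finite} we deduce the law of $D_n$ for fixed $n$. Theorem~\ref{main} is proved in Section~\ref{proof}. Apart from \eqref{goe} and classical analysis, the argument is self-contained.

\section{Preliminaries: an operator formula for $Z(n;k_1,\ldots,k_n)$}
\label{prel}

\subsection{The formula}
We write $E_k$ for the shift $k\mapsto k+1$ and put $\delta_k=\id-E_k^{-1}$. The signed sum over all permutations of $x_1,\ldots,x_n$ is denoted by $\ASym$. Let
$$
\gamma(x,y)=1+x-y+xy,\qquad f(x)=\frac{x-1}{x(1+x)},\qquad g(x)=\frac{x(1-x)}{1+x}.
$$
Expanding both sides shows that
\begin{align}
(x+y)\,\gamma(x,y)&=x(1+x)(1+y)\big(1-f(x)g(y)\big),\label{id1}\\
(xy-1)\,\gamma(x,y)&=y(1+x)(1+y)\big(f(y)-g(x)\big).\label{id2}
\end{align}

For a rational function $\varphi$, let $\Res_x\varphi$ be the {\it sum of the residues of $\varphi(x)\,dx$ at $x=1$ and at $x=\infty$}. We abbreviate $\Res=\Res_{x_1}\cdots\Res_{x_n}$. This is only applied to sums of products of univariate rational functions, so the order of the variables does not matter. For $k\in\mathbb{Z}^n$, define
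\begin{equation}
\label{W}
W(n;k)=\Res\ \prod_{i=1}^n\frac{x_i^{-k_i}}{(x_i-1)^n}\prod_{i<j}\gamma(x_i,x_j)(x_i+x_j)\big(f(x_j)-f(x_i)\big).
\end{equation}
Thus $W(n;k)$ results from applying the operator $\prod_{i<j}\gamma(E_{k_i}^{-1},E_{k_j}^{-1})$ to an antisymmetric function of $k$, just as in the formula for $\alpha$ in \cite{fischertriangle}.

\begin{theo}
\label{operator}
If $k$ is admissible, then $Z(n;k)=W(n;k)$.
\end{theo}

Without a floor, Yoshida \cite{yoshida} identified these numbers with a weighted count of Gelfand--Tsetlin patterns that was studied by Fischer and Schreier-Aigner \cite{fsa}, and $\gamma$ corresponds to their operator. In \eqref{W}, the floor is accounted for by the residues at infinity.

\medskip

\subsection{Three properties of $W(n;k)$}
We introduce the symmetric Laurent polynomial
$$
\Psi_k(x_1,\ldots,x_n)=\prod_{i<j}\frac1{x_i-x_j}\ \ASym\Big[\prod_i x_i^{-k_i}\prod_{i<j}\gamma(x_i,x_j)\Big],
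$$
which is a Bethe wave function of the kind studied in \cite{borodinrational}, and the linear functional
$$
\Lambda_n(\Phi)=\Res\ \Phi\,\prod_{i<j}(x_i^2-x_j^2)\prod_{i=1}^n\frac{f(x_i)^{i-1}}{(x_i-1)^n}.
$$
We have $\prod_{i<j}(f(x_j)-f(x_i))=\ASym\prod_i f(x_i)^{i-1}$. Moving this antisymmetrizer to the other factors in \eqref{W} gives
\begin{equation}
\label{WL}
W(n;k)=\Lambda_n(\Psi_k).
\end{equation}

We say that a function $H$ of several integer variables satisfies the {\it exchange relation} if
\begin{multline}
\label{exchange}
H(\ldots,m,m,\ldots)+H(\ldots,m-1,m-1,\ldots)+H(\ldots,m,m-1,\ldots)\\
=H(\ldots,m-1,m,\ldots)
\end{multline}
for any two neighbouring positions, all $m$, and all values of the other variables. We also put
$$
k^{(r)}=(k_1-1,\ldots,k_{r-1}-1,k_{r+1},\ldots,k_n).
$$

\begin{lem}
\label{properties}
\begin{enumerate}
\item The function $k\mapsto\Psi_k$ satisfies the exchange relation.
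\item We have $W(n;0,k_2,\ldots,k_n)=0$.
\item If $n\ge2$ and $k_1,\ldots,k_n\ge1$, then $W(n;k)=\sum_{r=1}^n(-1)^{r-1}H(k^{(r)})$, where
$$
H(l)=\Lambda_{n-1}\Big(\Psi_l\prod_{i=1}^{n-1}\frac{1+x_i}{1-x_i}\Big).
$$
\end{enumerate}
\end{lem}

{\it Proof.} (1) Take the positions $i,i+1$ and let $k_i=k_{i+1}=m$. The difference of the two sides of \eqref{exchange} is obtained by inserting the factor $\gamma(x_{i+1},x_i)$ under the antisymmetrizer. The argument of $\ASym$ then becomes symmetric in $x_i$ and $x_{i+1}$, so the result is zero.

(2) By \eqref{id1},
$$
\frac{(x_1+x_j)\gamma(x_1,x_j)}{x_1-1}=(1+x_j)\Big(\frac1{f(x_1)}-g(x_j)\Big).
$$
Hence, for $k_1=0$, the function in \eqref{W} is a combination of the functions $f(x_1)^m/(x_1-1)$, $m\in\mathbb{Z}$, with coefficients that do not involve $x_1$. If $m\ge1$, such a function is regular at $1$ and is $O(x_1^{-2})$ at infinity. If $m\le0$, its only finite pole is $1$, so that the two residues cancel. In both cases $\Res_{x_1}$ gives zero.

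(3) We evaluate $\Res_{x_n}$ in \eqref{WL}. Since all $k_i\ge1$, we have $\Psi_k=O(x_n^{-1})$ at infinity. Moreover,
$$
\frac{f(x_n)^{n-1}}{(x_n-1)^n}=\frac1{(x_n(1+x_n))^{n-1}(x_n-1)}.
$$
So the whole function is $O(x_n^{-2})$ at infinity and has at most a simple pole at $1$. It follows that
$$
W(n;k)=2^{1-n}\Lambda_{n-1}\Big(\Psi_k(x_1,\ldots,x_{n-1},1)\prod_{i=1}^{n-1}(1+x_i)\Big).
$$
We sort the terms of $\Psi_k$ according to the position $r$ that $x_n$ takes. As $\gamma(x,1)=2x$ and $\gamma(1,x)=2$, we obtain
$$
\Psi_k(x_1,\ldots,x_{n-1},1)=2^{n-1}\prod_{i=1}^{n-1}\frac1{1-x_i}\ \sum_{r=1}^n(-1)^{r-1}\Psi_{k^{(r)}}(x_1,\ldots,x_{n-1}),
$$
which gives the claim. \qed

\medskip

\subsection{A telescoping lemma}
The next lemma plays the role of the summation identity used in \cite[Section~4.4]{fischerlinear}. For $l\in\mathbb{Z}^{n-1}$, write $l\prec k$ if $k_j\le l_j\le k_{j+1}$ for all $j$. Let $d(l)$ be the number of $i$ with $l_{i-1}=l_i$.

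\begin{lem}
\label{telescope}
If $k$ is admissible and the function $H$ on $\mathbb{Z}^{n-1}$ satisfies the exchange relation, then
$$
\sum_{\substack{l\prec k\\ l\ \mathrm{admissible}}}2^{-d(l)}\,\delta_{l_1}\cdots\delta_{l_{n-1}}H(l)=\sum_{r=1}^n(-1)^{r-1}H(k^{(r)}).
$$
\end{lem}

{\it Proof.} For any $l\prec k$, consider $\sum_I(-1/2)^{|I|}$, where $I$ runs over the subsets of $\{i:l_{i-1}=l_i\}$ that contain no two consecutive integers. This sum factors over the maximal runs of equal entries of $l$. Runs of length $1,2,3$ contribute $1,\frac12,0$, and there are no longer runs because $k$ is admissible. So the sum is $2^{-d(l)}$ if $l$ is admissible, and $0$ otherwise.

We insert this expression and sum over $l$ for fixed $I$. For $i\in I$ we must have $l_{i-1}=l_i=k_i$. By \eqref{exchange}, applying $-\frac12\delta_{l_{i-1}}\delta_{l_i}$ at this point amounts to evaluating at $(l_{i-1},l_i)=(k_i,k_i-1)$. Every other variable $l_j$ runs freely from $k_j$ to $k_{j+1}$. Its sum telescopes to the value at $k_{j+1}$ minus the value at $k_j-1$.

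Encode a term by a word of length $n-1$, whose $j$-th letter is $U$ if the $j$-th argument is taken to be $k_{j+1}$, and $L$ if it is taken to be $k_j-1$. A word with $q$ letters $L$ has the coefficient $(-1)^q\sum_I(-1)^{|I|}$, where $I$ now runs over all sets of occurrences of the factor $UL$. This vanishes unless the word is $L^{r-1}U^{n-r}$ for some $r$. \qed

\medskip

\subsection{Proof of Theorem~\ref{operator}}
For $n=1$ both sides are $1$. Let $n\ge2$, and let $l$ be the weakly increasing list of the heights at which occupied non-vertical edges start in the first column. The vertical edge starting at $(1,y)$ carries $\#\{i:k_i\ge y\}-\#\{i:l_i\ge y\}$ paths. This number must be $0$ or $1$, and it must be $1$ for $y=1$. So the possible lists are the admissible $l\in\mathbb{Z}^{n-1}$ with $l\prec k$.

Let $e_i=1$ if the $i$-th of these edges is diagonal and $e_i=0$ otherwise, where $(e_{i-1},e_i)=(1,0)$ whenever $l_{i-1}=l_i$. The floor excludes the case $l_1-e_1=0$. In all other cases $l-e$ is admissible, and by induction the remaining columns can be filled in $W(n-1;l-e)$ ways. By Lemma~\ref{properties}(2), we may include the excluded case without changing the sum.

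By \eqref{exchange}, the operator $(\id+E_{l_{i-1}}^{-1})(\id+E_{l_i}^{-1})$ acts on $W(n-1;l)$ like $2E_{l_{i-1}}^{-1}$ at points with $l_{i-1}=l_i$. Therefore
$$
\sum_eW(n-1;l-e)=2^{-d(l)}\prod_{i=1}^{n-1}(\id+E_{l_i}^{-1})\,W(n-1;l)=2^{-d(l)}\delta_{l_1}\cdots\delta_{l_{n-1}}H(l),
$$
with $H$ as in Lemma~\ref{properties}(3). Here we have used $\prod_i(\id\pm E_{l_i}^{-1})\Psi_l=\prod_i(1\pm x_i)\Psi_l$. Since $H$ inherits the exchange relation from $\Psi_l$, Lemma~\ref{telescope} and Lemma~\ref{properties}(3) complete the proof. \qed

\section{A first step: the law of the depth for fixed $n$}
\label{finite}

\begin{prop}
\label{det}
Let $h\ge0$, $N=2n+h+1$ and $c(m,j)=\frac jm\binom{2m}{m-j}$. The number of configurations on $\Omega_n$ of depth at most $h$ is
$$
\det_{1\le j,l\le n}\big(c(2l-1,j)-c(2l-1,N-j)\big).
$$
\end{prop}

For $n=3$ and $h=0,1,2$ this gives $29,56,60$. For $h\ge n-1$ the second term vanishes, and we obtain the number of all configurations.

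\medskip

\subsection{Passing to the rectangle}
Shift $\Omega_n$ upwards by $h$, and let $k=(h+1,\ldots,h+n)$. In a configuration of depth at most $h$, the occupied edges at the vertices below row $1$ are precisely the vertical ones.

In a configuration counted by $Z(n;k)$, the same is true at the vertices $(i,j)$ with $j<h+2-i$. Indeed, suppose that no occupied non-vertical edge ends at such a vertex in column $i$, as is the case for $i=1$. The vertical edge at the bottom of the column is occupied. Hence all vertical edges at these vertices are occupied and no others, and the supposition follows for column $i+1$.

Both sets of configurations are thus identified with the configurations on the intersection of the two domains. By Theorem~\ref{operator}, we have to compute $W(n;k)$.

\medskip

\subsection{Eliminating the antisymmetrizer}
Write $f_i=f(x_i)$ and $g_i=g(x_i)$. We use the identity
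\begin{equation}
\label{asym}
\ASym\prod_{1\le i\le j\le n}(f_j-g_i)=\det_{1\le i,j\le n}\big(f_i^j-g_i^j\big)
\end{equation}
from \cite{afknt}. To prove it, add multiples of the other columns to the last one so that its $i$-th entry becomes $\prod_m(f_i-g_m)-\prod_m(g_i-g_m)=\prod_m(f_i-g_m)$. Then expand along this column and use induction.

By \eqref{id2}, \eqref{asym} and $g(x)=-x^2f(x)$, we have
\begin{equation}
\label{psidet}
\Psi_k\prod_{i<j}(x_i^2-x_j^2)=\det\big(f_i^j-g_i^j\big)\prod_i\frac{x_i^{-h-1}(1+x_i)^{n-1}}{(1+x_i^2)f_i}\prod_{i<j}\frac{x_i+x_j}{x_ix_j-1}.
\end{equation}

Let $w(t)=t/(1-t)^2$. Since $1-g(x)=x(1-f(x))$, we have $w(g(x))=-w(f(x))$. Put $w_i=w(f_i)$. The identity $(u-v)(1-uv)=(1-u)^2(1-v)^2(w(u)-w(v))$ gives
$$
(f_j-g_i)(1-f_jg_i)=x_i^2(1-f_i)^2(1-f_j)^2(w_i+w_j).
$$
Dividing \eqref{id1} by \eqref{id2}, we conclude that
\begin{equation}
\label{pair}
\frac{x_i+x_j}{x_ix_j-1}=\frac{(1-f_ig_j)(1-f_jg_i)}{x_ix_j(1-f_i)^2(1-f_j)^2(w_i+w_j)}.
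\end{equation}

\medskip

\subsection{Joining the two residues}
The function $t=f(x)$ is a local coordinate both at $x=1$ and at $x=\infty$. Its local inverses are the roots $x_+(t)=1+O(t)$ and $x_-(t)$ of $tx^2+(t-1)x+1=0$. They satisfy $x_+x_-=1/t$ and $(x_+-1)(x_--1)=2$. With $\bar t=g(x_+)=-tx_+^2$, this implies
\begin{equation}
\label{sheets}
g(x_-)=\frac1{\bar t},\qquad\frac{x_+}{x_-}=-\bar t,\qquad\frac{x_+'}{x_+-1}=-\frac{x_-'}{x_--1}=\frac1t+O(1).
\end{equation}
Note that $t\mapsto\bar t$ is the involution $w\mapsto-w$ in the local coordinate $w=w(t)$.

By \eqref{WL}, $W(n;k)$ is the coefficient of $\prod_it_i^{n-i}$ in
$$
\Theta(t_1,\ldots,t_n)=\sum\Psi_k\prod_{i<j}(x_i^2-x_j^2)\prod_i\frac{x_i'}{(x_i(1+x_i))^n},
$$
where the sum is over the $2^n$ choices $x_i=x_\pm(t_i)$. The Laurent polynomial $\Psi_k\prod_{i<j}(x_i^2-x_j^2)$ has degree at most $2n-3$ in each variable, so $\Theta$ is holomorphic at the origin. It is also antisymmetric. Hence
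\begin{equation}
\label{lowest}
\Theta=\prod_{i<j}(t_i-t_j)\,\big(W(n;k)+\cdots\big),
\end{equation}
where the dots stand, here and below, for a power series without constant term.

Insert \eqref{psidet} and \eqref{pair} into $\Theta$, and put $p(u)=\prod_{m=1}^n(1-t_mu)$. Apart from the determinant and the denominators $w_i+w_j$, the factors belonging to $x=x_i$ and $t=t_i$ are
\begin{multline*}
\frac{x^{-h-1}(1+x)^{n-1}}{(1+x^2)\,t}\cdot\frac{x'}{(x(1+x))^n}\cdot\frac{p(g(x))}{(1-tg(x))\,(x(1-t)^2)^{n-1}}\\
=\frac{x^{-N}p(g(x))}{2(1-t)^{2n}}\cdot\frac{x'}{x-1}.
\end{multline*}
Here we have used $1-tg(x)=2(1+x^2)/(1+x)^2$ and $1+x^2=x(1+x)(1-t)$.

The denominators $w_i+w_j$ do not depend on the choice of signs, so the sum can be moved into the rows of the determinant. Let
$$
q(u)=\frac{u^np(1/u)}{p(u)}=\prod_{m=1}^n\frac{u-t_m}{1-t_mu}.
$$
By \eqref{sheets}, we obtain
\begin{equation}
\label{thetadet}
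\Theta\prod_{i<j}(w_i+w_j)=\frac{1+\cdots}{\prod_i2w_i}\,\det\Big(t_i^j-\bar t_i^{\,j}-(-1)^N\bar t_i^{\,N-n}\big(t_i^j-\bar t_i^{\,-j}\big)q(\bar t_i)\Big).
\end{equation}

\medskip

\subsection{Comparing the lowest terms}
For $1\le j\le n$, the function
$$
B_j(t)=t^j+(-1)^Nt^{N-n}\big(\bar t^{\,j}-t^{-j}\big)q(t)
$$
is holomorphic in $t,t_1,\ldots,t_n$ at the origin. Because $q(t_i)=0$, the entry in \eqref{thetadet} equals $B_j(t_i)-B_j(\bar t_i)$. Now $B_j(t)-B_j(\bar t)$ is twice the odd part of $B_j$ as a series in $w$. Write it as $2\sum_{l\ge1}\beta_{j,l}w^{2l-1}$, where the $\beta_{j,l}$ are power series in $t_1,\ldots,t_n$. By the Cauchy--Binet formula, the determinant in \eqref{thetadet} is
$$
\prod_i2w_i\prod_{i<j}(w_j^2-w_i^2)\,\Big(\det_{1\le j,l\le n}\beta_{j,l}(0)+\cdots\Big).
$$
Comparison with \eqref{lowest} shows that $W(n;k)=(-1)^{\binom n2}\det\beta_{j,l}(0)$.

For $t_1=\ldots=t_n=0$ we have $B_j(t)=t^j-(-1)^Nt^{N-j}+O(t^{2n})$. By Lagrange inversion, the coefficient of $w^m$ in $t^j$ is $(-1)^{m-j}c(m,j)$. Therefore
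$$
\beta_{j,l}(0)=(-1)^{j-1}\big(c(2l-1,j)-c(2l-1,N-j)\big),
$$
and Proposition~\ref{det} follows. \qed

\section{Proof of Theorem~\ref{main}}
\label{proof}

The determinant in Proposition~\ref{det} consists of a main term and a reflected term. We first pass to bases in which the main term is diagonal. This is analogous to the treatment of non-intersecting Brownian bridges in \cite{nr}. Then we apply the saddle point method to the reflected term.

\medskip

\subsection{Applying Proposition~\ref{det} -- biorthogonal polynomials}
Let $Y=(z+2+z^{-1})/4$. For a polynomial $P$, write $(z-z^{-1})P(Y)=\sum_{j\ge1}\hat P_j\,(z^j-z^{-j})$. Setting $z=e^{\ii\theta}$ shows that
$$
\langle P,Q\rangle:=\sum_{j\ge1}\hat P_j\hat Q_j=\frac8\pi\int_0^1P(Y)Q(Y)\sqrt{Y(1-Y)}\,dY.
$$
If $\deg P\le n-1$ and $\deg Q\le2n-2$, then $\hat Q_j=0$ for $j\ge N$, and so
$$
\langle P,Q\rangle_N:=\sum_{j=1}^n\hat P_j\hat Q_{N-j}=[z^N]\,(z-z^{-1})^2P(Y)Q(Y).
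$$
For $Q=(4Y)^{m-1}$ we have $\hat Q_j=c(m,j)$. Moreover, $P\mapsto(\hat P_1,\ldots,\hat P_n)$ is a linear isomorphism on the polynomials of degree less than $n$. Proposition~\ref{det} therefore gives
\begin{equation}
\label{ratio}
\mathbb{P}(D_n\le h)=\frac{\det\big(\langle P_a,Q_b\rangle-\langle P_a,Q_b\rangle_N\big)}{\det\langle P_a,Q_b\rangle}
\end{equation}
for any basis $P_0,\ldots,P_{n-1}$ of these polynomials and any basis $Q_0,\ldots,Q_{n-1}$ of the even polynomials of degree at most $2n-2$.

We choose biorthogonal polynomials of Jacobi type, see \cite{mt,borodinbi}, namely
\begin{align*}
P_a(Y)&=\frac{Y^{1/2}(Y-1)^{-1/2}}{a!}\,\frac{d^a}{d\eta^a}\Big[\eta^{a-1/4}(\eta^{1/2}-1)^{a+1/2}\Big]\Big|_{\eta=Y^2},\\
Q_b(Y)&=\sum_{l=0}^b(-1)^{b-l}\binom bl\frac{(2l+b+1)!}{\Gamma(b+\frac32)\Gamma(2l+\frac32)}\,Y^{2l}.
\end{align*}

\begin{lem}
\label{biorth}
We have $\langle P_a,Q_b\rangle=0$ for $a\ne b$, and $\langle P_b,Q_b\rangle=8/(\pi(3b+2))$. The polynomial $P_a$ has degree $a$ and all its zeros lie in $(0,1)$. All zeros of $Q_b$ lie in $(-1,1)$.
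\end{lem}

{\it Proof.} Since $d/d\eta=(2Y)^{-1}d/dY$, the function $P_a$ is a polynomial of degree at most $a$. Integrating by parts $a$ times with respect to $\eta$, we find
$$
\langle P_a,Y^{2l}\rangle=\frac8\pi\binom la\int_0^1Y^{2l+1/2}(1-Y)^{a+1/2}dY=\frac8\pi\binom la\frac{\Gamma(2l+\frac32)\Gamma(a+\frac32)}{(2l+a+2)!}.
$$
This settles the case $a\ge b$. For $a<b$, the number $\langle P_a,Q_b\rangle$ is a multiple of the $b$-th difference of $\binom la(2l+b+1)!/(2l+a+2)!$. This is a polynomial in $l$ of degree $b-1$, so the difference vanishes.

If $P_a$ changed sign in $(0,1)$ only at $s_1,\ldots,s_r$ with $r<a$, it could not be orthogonal to $\prod_i(Y^2-s_i^2)$. So it has $a$ zeros there. Consequently, $Q_b$ is orthogonal to all polynomials of degree less than $b$, and it has $b$ zeros in $(0,1)$. Their negatives are its other zeros. \qed

\medskip

From now on, $z=z(Y)$ is the solution with $|z|>1$, for $Y\notin[0,1]$. Since $dY=\frac14(z-z^{-1})\,dz/z$, formula \eqref{ratio} becomes
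\begin{equation}
\label{fredholm}
\mathbb{P}(D_n\le h)=\det(\id-K),
\end{equation}
where, for $0\le a,b\le n-1$ and any $R>1$,
\begin{equation}
\label{kernel}
K_{a,b}=2^{a-b}\,\frac{\pi(3b+2)}{2}\cdot\frac1{2\pi\ii}\oint_{|Y|=R}(z-z^{-1})\,z^{-N}P_a(Y)Q_b(Y)\,dY.
\end{equation}
The factor $2^{a-b}$ is a conjugation and does not affect the determinant. For reasons of degree,
\begin{equation}
\label{support}
K_{a,b}=0\quad\text{unless}\quad a+2b+2\ge N.
\end{equation}

\medskip

\subsection{The polynomials near $Y=1$}
For $Y\notin[-1,1]$, let $\psi=\frac13\arccos(1/Y)$ with $0<\re\psi<\pi/3$. Put
$$
r_\pm=2\cos\Big(\frac\pi3\mp\psi\Big),\qquad F(Y)=\frac{Yr_+^3}{2},\qquad G(Y)=\frac2{Yr_-^3}.
$$
Both $r_+$ and $r_-$ solve $3r-r^3=2/Y$. The functions $F/Y$ and $G/Y^2$ are holomorphic and non-zero outside $[-1,1]$, including at infinity. They extend continuously and without zeros to $|Y|\ge1$, with $F(1)=\frac12$ and $G(1)=2$.

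\begin{lem}
\label{local}
There is an $\eps_0>0$ with the following property. Uniformly for $Y=1+\eps$ with $0<|\eps|\le\eps_0$ and $|\arg\eps|\le3\pi/5$, and for integers $m\ge|\eps|^{-1/2}$, both
$$
(6\pi m\eps)^{1/2}\,\frac{P_m(Y)}{F(Y)^m}\qquad\text{and}\qquad(4\pi m\eps)^{1/2}\,\frac{Q_m(Y)}{G(Y)^m}
$$
are $1+O\big(|\eps|^{1/2}+(m|\eps|^{1/2})^{-1/2}\big)$.
\end{lem}

{\it Proof.} Cauchy's formula and the loop integral for the beta function give
\begin{align*}
P_m(Y)&=\frac{Y^{1/2}\eps^{-1/2}}{2\pi\ii}\oint\Big(\frac{v^2}{v+Y}\cdot\frac{v-1}{v-Y}\Big)^m\frac{2v^{1/2}(v-1)^{1/2}}{(v+Y)(v-Y)}\,dv,\\
Q_m(Y)&=\frac{Y^{-1/2}}{2\pi\ii}\int\Big(v(v+1)\cdot\frac{v-1}{v-Y}\Big)^m\frac{v}{(v-Y)^{3/2}}\,dv.
\end{align*}
The first contour is a small circle around $Y$. The second starts at $0$, goes once around $Y$ counterclockwise and returns to $0$. For real $Y>1$ all branches are principal, and for other $Y$ we continue analytically.

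In both cases the base of the $m$-th power has the form
$$
\varphi(v)=B(v)\Big(1+\frac{\eps}{v-Y}\Big),\qquad\log\frac{B(Y+u)}{B_0}=\frac32u+O(|\eps|+|u|^2),
$$
with $B_0=\frac12$ and $B_0=2$, respectively. In the first case, the solutions of $v^3=Y^2(3v-2)$ are critical points of $\varphi$, with value $(3v-2)/2$. We take $v=Yr_+$, where the value is $F$. In the second case, the critical points solve $2v^3=Y(3v^2-1)$ and have the value $3v^2-1$. We take $v=1/r_-$, where the value is $G$. Either point is of the form $Y+\rho$ with
$$
\rho=(2\eps/3)^{1/2}\big(1+O(|\eps|^{1/2})\big).
$$
We deform the contour into the circle $v=Y+\rho e^{\ii\theta}$, $|\theta|\le\pi$, together with both sides of a segment. The segment joins $Y-\rho$ to the branch point $1$ in the first case, and to $0$ in the second.

\smallskip

{\it The circle.} Here $\log(\varphi/B_0)=3\rho\cos\theta+O(|\rho|^2)$, and this also holds for complex $\theta$ with $|\im\theta|\le1$. Since $\theta=0$ is a critical point, Cauchy's estimates imply
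$$
\log\frac{\varphi(Y+\rho e^{\ii\theta})}{\varphi(Y+\rho)}=-3\rho(1-\cos\theta)+O(|\rho|^2\theta^2),\qquad-\pi\le\theta\le\pi.
$$
The rest of the integrand, including $dv/(2\pi\ii)$, is $(\rho e^{\ii\theta})^{\pm1/2}(1+O(|\rho|))\,d\theta/(2\pi)$, with the upper sign for $P_m$. For small $\eps_0$ we have $\re\rho\ge0.58|\rho|$. By Laplace's method, the circle contributes
$$
\varphi(Y+\rho)^m\rho^{\pm1/2}(6\pi m\rho)^{-1/2}\big(1+O(|\rho|+(m|\rho|)^{-1/2})\big).
$$
After multiplication by $Y^{1/2}\eps^{-1/2}$ and $Y^{-1/2}$, respectively, these are the asserted expressions.

\smallskip

{\it The segments.} On the first segment, $v=1-\tau(\rho-\eps)$ with $0\le\tau\le1$. We have $|v-1|\le|v-Y|$, because $\re(\eps/(\rho-\eps))>0$. Also $\re v\le1$, and hence $\log|\varphi/B_0|\le O(|\rho|^2)$.

On the second segment, $v=(1-\tau)(Y-\rho)$. Here $|v|\le1$, and so $|B(v)|\le2$. Moreover, $|v-Y|^2\ge|\rho|^2+\tau^2|Y-\rho|^2$, because $\re(\rho/(Y-\rho))>0$. Hence $\log|\varphi/B_0|\le|\eps/\rho|$.

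For small $\eps_0$ we thus have $\log|\varphi/B_0|\le1.6|\rho|$ on either segment, whereas $\log|\varphi(Y+\rho)/B_0|\ge1.7|\rho|$. The same inequalities show that the modulus of the rest of the integrand has an integral of order $|\rho|^{\pm1/2}$. Relative to the circle, the segments contribute $O((m|\rho|)^{1/2}e^{-m|\rho|/10})$. \qed

\medskip

\subsection{The polynomials away from $Y=1$}
Away from this point we only need the exponential growth rates.

\begin{lem}
\label{global}
Locally uniformly for $|Y|>1$, we have $|P_m(Y)|^{1/m}\to|F(Y)|$ and $|Q_m(Y)|^{1/m}\to|G(Y)|$. Moreover, $|F(Y)|\ge F(|Y|)$ and $|G(Y)|\ge G(|Y|)$ there.
\end{lem}

{\it Proof.} Both polynomials have positive leading coefficients. By Lemma~\ref{biorth}, the functions $\frac1m\log(P_m(Y)/Y^m)$ and $\frac1m\log(Q_m(Y)/Y^{2m})$ are holomorphic for $|Y|>1$, and they are locally uniformly bounded up to additive constants. By Lemma~\ref{local}, they converge to $\log(F/Y)$ and $\log(G/Y^2)$ on a real interval to the right of $1$. So the constants are bounded, and the first claim follows from Vitali's theorem.

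The location of the zeros and the evenness of $Q_m$ also give $|P_m(Y)|\ge P_m(|Y|)$ and $|Q_m(Y)|\ge Q_m(|Y|)$. This implies the second claim. \qed

\medskip

Near $Y=1$ we use the variable $\zeta=\log z$, so that $Y=\cosh^2(\zeta/2)$ and $\psi=\zeta/(3\sqrt2)+O(\zeta^3)$. It follows that
\begin{equation}
\label{linear}
\log(2F)=\frac{\sqrt6}2\zeta+O(\zeta^2),\qquad\log(G/2)=\frac{\sqrt6}2\zeta+O(\zeta^2).
\end{equation}
The next lemma produces both constants in Theorem~\ref{main}.

\begin{lem}
\label{descent}
Let $S=\log(FG)-\sqrt6\log z$. Then
$$
S=\frac{5\sqrt6}{432}\,\zeta^3+O(\zeta^4)
$$
as $Y\to1$, and $\re S<0$ at all points $Y\ne1$ of the unit circle.
\end{lem}

{\it Proof.} From $FG=(r_+/r_-)^3$ and $1/Y=\cos3\psi$, we compute
$$
Y\frac{d\log(FG)}{dY}=\frac{2\sqrt3\cos\psi}{\sin3\psi},\qquad Y\frac{d\log z}{dY}=\frac1{\sqrt2\,\sin(3\psi/2)}.
$$
Hence
$$
\frac{dS}{d\zeta}=\sqrt6\Big(\frac{\cos\psi}{\cos(3\psi/2)}-1\Big)=\frac{5\sqrt6}{144}\,\zeta^2+O(\zeta^3).
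$$
As $S(1)=0$, this is the first claim.

For the second claim, consider
$$
T=Y\frac{dS}{dY}=2\sqrt3\ \frac{\cos\psi-\cos(3\psi/2)}{\sin3\psi}.
$$
The half-plane $\im Y>0$ corresponds to the half-strip $0<\re\psi<\pi/3$, $\im\psi>0$. On its base, $T$ is real. On the sides $\psi=\ii\beta$ and $\psi=\pi/3+\ii\beta$, the imaginary part of $T$ is
$$
2\sqrt3\ \frac{\cosh(3\beta/2)-\cosh\beta}{\sinh3\beta}>0\qquad\text{and}\qquad\frac{\sqrt3\cosh\beta}{\sinh3\beta}>0,
$$
respectively. Furthermore, $T$ tends to $0$ as $\psi\to0$ and as $\im\psi\to\infty$. At $\psi=\pi/3$ it has a simple pole with negative residue and real Laurent coefficients, so that $\liminf\im T\ge0$ there as well.

By the minimum principle, $\im T>0$ in the half-strip. Therefore $\frac d{d\omega}\re S(e^{\ii\omega})=-\im T<0$ for $0<\omega<\pi$. The claim follows by continuity and by symmetry under complex conjugation. \qed

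\medskip

\subsection{The Airy function appears}
Fix $s$, and let
$$
\sigma=\frac1{\sqrt6}\Big(\frac{5n}4\Big)^{1/3},\qquad h=\big\lfloor(\sqrt6-2)n+s\sigma\big\rfloor.
$$
Then $N=\sqrt6\,n+s\sigma+O(1)$ and $\frac{5\sqrt6}{432}\,n=\sigma^3/3$. We assume that $n$ is large, and write $a=n-i$, $b=n-j$ with $1\le i,j\le n$. We claim that
\begin{equation}
\label{bound}
|K_{n-i,n-j}|\le\frac C\sigma\,e^{-(i+j)/\sigma},
\end{equation}
with $C$ depending only on $s$, and that
\begin{equation}
\label{limit}
\frac{2\sigma}{\sqrt6}\,K_{n-i,n-j}\to\Ai(x+y+s)\qquad\text{if}\quad\frac{\sqrt6\,i}{2\sigma}\to x,\quad\frac{\sqrt6\,j}{2\sigma}\to y.
\end{equation}

By \eqref{support}, we may assume $a,b\ge n/3$. In \eqref{kernel} we take $R=\cosh^2(1/(2\sigma))$, so that $\zeta=1/\sigma$ at $Y=R$. We have
\begin{equation}
\label{exponent}
(2F)^a(G/2)^bz^{-N}=(2F)^{-i}(G/2)^{-j}\exp\big(nS-(N-\sqrt6\,n)\zeta\big).
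\end{equation}
By Lemma~\ref{global} and \eqref{linear}, the estimate
\begin{equation}
\label{decay}
\big|(2F)^{-i}(G/2)^{-j}\big|\le e^{-(i+j)/\sigma}
\end{equation}
holds on the whole circle $|Y|=R$. We split the circle according to whether $|Y-1|\le\eps_1$ or not, where $\eps_1\le\eps_0$ is a small constant.

\smallskip

{\it The arc near $1$.} This arc lies in the sector of Lemma~\ref{local}, and $|Y-1|\ge1/(4\sigma^2)$ on it. We use that lemma together with $dY=\frac14(z-z^{-1})\,d\zeta$ and $(z-z^{-1})^2=16Y(Y-1)$. The contribution of the arc to $K_{a,b}$ becomes
\begin{equation}
\label{near}
\frac{3b+2}{\sqrt{6ab}}\cdot\frac1{2\pi\ii}\int(2F)^a(G/2)^bz^{-N}\big(1+O(|\zeta|+n^{-1/3})\big)\,d\zeta.
\end{equation}
Put $\xi=\sigma\zeta$, and parametrize the arc by $Y=R\exp(\ii\nu/(4\sigma^2))$. Since $\log Y=\zeta^2/4+O(\zeta^4)$, we have
$$
\xi=(1+\ii\nu)^{1/2}\big(1+O(|\zeta|^2)\big),\qquad\frac{d\xi}{d\nu}=\frac{\ii}{2\xi}\big(1+O(|\zeta|^2)\big).
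$$
By Lemma~\ref{descent}, the exponent in \eqref{exponent} is
$$
\frac{\xi^3}3\big(1+O(|\zeta|)\big)-\big(s+O(\sigma^{-1})\big)\xi.
$$
The argument of $(1+\ii\nu)^{1/2}$ tends to $\pm\pi/4$ as $\nu\to\pm\infty$. If $\eps_1$ is small enough, the real part of the exponent is therefore at most $C-c|\nu|^{3/2}$ for some $c>0$. Together with \eqref{decay}, this shows that \eqref{near} satisfies \eqref{bound}.

In the situation of \eqref{limit}, the prefactor in \eqref{near} tends to $\sqrt6/2$. For fixed $\nu$, the factor $(2F)^{-i}(G/2)^{-j}$ tends to $e^{-(x+y)\xi}$ by \eqref{linear}. By dominated convergence, \eqref{near} multiplied by $2\sigma/\sqrt6$ tends to
$$
\frac1{2\pi\ii}\int_{\infty e^{-\ii\pi/4}}^{\infty e^{\ii\pi/4}}e^{\xi^3/3-(x+y+s)\xi}\,d\xi=\Ai(x+y+s).
$$

\smallskip

{\it The remaining arc.} By Lemma~\ref{descent} and continuity, there is a $\kappa>0$ such that $\re S\le-3\kappa$ on this arc for all large $n$. As the zeros of $P_a$ and $Q_b$ lie in the unit disc, $|P_a|$ and $|Q_b|$ increase along rays outside the disc. We may therefore bound them by their values on a fixed circle $|Y|=R'>1$. If $R'$ is close enough to $1$, then Lemma~\ref{global} and the uniform continuity of $\log|F|$ and $\log|G|$ on $1\le|Y|\le2$ give
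$$
|P_a(Y)Q_b(Y)|\le e^{\kappa n}|F(Y)|^a|G(Y)|^b\qquad\text{for }|Y|=R.
$$
By \eqref{exponent} and \eqref{decay}, the remaining arc contributes $O(e^{-\kappa n}e^{-(i+j)/\sigma})$. This proves \eqref{bound} and \eqref{limit}.

\smallskip

{\it Conclusion.} Define a step function on $(0,\infty)^2$ by
$$
\mathcal{K}_n(x,y)=\frac{2\sigma}{\sqrt6}\,K_{n-i,n-j},\qquad i=\Big\lceil\frac{2\sigma x}{\sqrt6}\Big\rceil,\quad j=\Big\lceil\frac{2\sigma y}{\sqrt6}\Big\rceil,
$$
where the value is $0$ if $i>n$ or $j>n$. The expansion of \eqref{fredholm} into principal minors is the series \eqref{goe} with $\mathcal{K}_n(x_p,x_q)$ in place of $\Ai(x_p+x_q+s)$. By \eqref{limit}, the integrands converge pointwise. By \eqref{bound} and Hadamard's inequality, the $r$-th integrand is bounded in modulus by $C_1^rr^{r/2}e^{-(x_1+\ldots+x_r)}$, with $C_1$ independent of $n$. Since $\sum_rC_1^rr^{r/2}/r!$ is finite, dominated convergence completes the proof of Theorem~\ref{main}. \qed

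\medskip

\subsection{A closing remark}
Theorem~\ref{main} describes the extreme point of one arc of the frozen boundary. It is the limit law that one would obtain if this arc converged to the Airy$_2$ process minus a parabola. We have not proved such a convergence, nor the GUE Tracy--Widom law at a fixed point of the arc.

A natural approach to the latter would be to place the floor under the last few columns only. The recursion in Section~\ref{prel} would then have to be continued with a function that vanishes for all $k_1\le0$, whereas Lemma~\ref{properties} provides vanishing only at $k_1=0$. It would be interesting to know whether an identity like \eqref{pair} still leads to a determinant in this setting.

\end{document}
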